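\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Uniform factorization of cyclic reduction densities]{Uniform and sharp factorization of cyclic reduction densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
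\subjclass[2020]{11G05; 11F80, 11R45}
\keywords{elliptic curves, cyclic reduction, entanglement of division fields}

\begin{document}

\begin{abstract}
Campagna and Stevenhagen factor the cyclic reduction density $\delta_{E/K}$ of a non-CM elliptic curve into a finite sum and an Euler product, at a level containing all bad and all non-surjective primes of $E$. We show that every elliptic curve has a factorization, with a non-vanishing and uniformly convergent product, at a level that depends only on $[K:\Q]$. We also show that each $\ell$-division field meets the compositum of all the others in an extension of $K$ whose degree is bounded independently of $E$ and $\ell$. No answer to Serre's uniformity question is assumed.

For non-CM curves we determine the smallest set of critical primes and evaluate the finite sum. Over $\Q$, the least non-zero density turns out to be $0.24919\ldots$, and it is attained infinitely often.

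We answer the two questions of Campagna and Stevenhagen on non-trivial vanishing: it occurs over $K=\Q(j(E))$, and it occurs in degree $32$, the least possible degree for CM curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
Let $K$ be a number field, $E$ an elliptic curve over $K$, and $K_n=K(E[n])$ its $n$-division field. Throughout, $\ell$ and $q$ are prime numbers and all levels $n$ are squarefree. With finitely many exceptions, the primes of $K$ modulo which $E$ has a cyclic point group are those that split completely in none of the fields $K_\ell$. Their expected density is therefore
\begin{equation}\label{delta}
\delta_{E/K}=\lim_n\delta_{E/K}(n),\qquad
\delta_{E/K}(n)=\sum_{k\mid n}\frac{\mu(k)}{[K_k:K]},
\end{equation}
where the levels $n$ are ordered by divisibility. Under GRH this is the true density, by work of Serre and Murty; see \cite{Mu} and \cite[Section 2]{CS}. Our subject is the number $\delta_{E/K}$ itself, and all results below are unconditional.

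Put $g_\ell=\#\GL_2(\F_\ell)=(\ell^2-1)(\ell^2-\ell)$. For $E$ without complex multiplication (CM), the main theorem of Campagna and Stevenhagen \cite[Theorem 1.1]{CS} is the factorization
\begin{equation}\label{CS}
\delta_{E/K}=\delta_{E/K}(n)\cdot\prod_{\ell\nmid n}\Bigl(1-\frac1{g_\ell}\Bigr)
\end{equation}
at the level $n=N(E,K)$. This level is the product of the primes $\ell$ that divide $30\Delta_K$, lie under a prime of bad reduction, or have $[K_\ell:K]<g_\ell$. It is usually not minimal, and it is unbounded as $E$ varies. Whether the primes of the third kind are bounded in terms of $K$ is Serre's uniformity question \cite{Se72}, which is open even for $K=\Q$.

We first show that the part of $\delta_{E/K}$ that can vanish, or be small, lives at a level that does not depend on $E$. Here CM curves are allowed.

\begin{thm}\label{uniform}
For every $d\ge1$ there is an effectively computable $C=C(d)$ with the following property. Let $E$ be an elliptic curve over a number field $K$ of degree $d$, and let $n$ be divisible by all primes $\ell\le C$. Then
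\[
\delta_{E/K}=\delta_{E/K}(n)\cdot\prod_{\ell\nmid n}(1-\theta_\ell)
\]
with rational numbers $0\le\theta_\ell\le C/\ell^2$. We have $\theta_\ell=1/[K_\ell:K]$ whenever $K_\ell$ is linearly disjoint over $K$ from the compositum of the $K_q$ with $q\ne\ell$.
\end{thm}

\noindent
The $\theta_\ell$ are defined in \eqref{theta}. It follows that the vanishing of $\delta_{E/K}$ is decided at a level depending only on $d$, and that the non-zero densities in degree $d$ are bounded away from $0$. If $n$ is the product of the primes up to $y\ge C$, we get
\[
\delta_{E/K}=\delta_{E/K}(n)\cdot\Bigl(1+\mathrm O_d\Bigl(\frac1{y\log y}\Bigr)\Bigr)
\]
uniformly in $E$ and $K$.

Behind Theorem \ref{uniform} lies a statement on the \emph{entanglement field}
\[
L_\ell=K_\ell\cap\prod_{q\ne\ell}K_q,
\]
the part of $K_\ell$ that is contained in the compositum of all other division fields of prime level. We write $h_K$ for the class number of $K$.

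\begin{thm}\label{entangle}
There is an effectively computable $C=C(d)$ such that
\[
[L_\ell:K]\le C\,h_K\qquad\text{and}\qquad[K_\ell:L_\ell]\ge\ell^2/C
\]
for every elliptic curve $E$ over a number field $K$ of degree $d$ and every prime $\ell$. The factor $h_K$ can be omitted unless $E$ has $K$-rational isogenies of two different prime degrees greater than $30d+1$.
\end{thm}

\noindent
The exponent $2$ is optimal, as CM curves have $[K_\ell:K]<2\ell^2$. For non-CM curves over a fixed field, such bounds would follow from a positive answer to Serre's question. The point is that they hold at the exceptional primes too.

Earlier uniform results on entanglement mostly concern $K=\Q$ or CM curves. Daniels, Lozano-Robledo and Morrow \cite{DL,DLM} study coincidences and abelian entanglement of two division fields over $\Q$. Furio \cite[Section 7]{Fu} uses ramification to control entanglement at non-split Cartan primes for curves over $\Q$, and Campagna and Pengo \cite{CP} use it for CM curves. Our proof is also based on ramification, in the form given by Serre \cite{Se72}. In one case we need the extension of Merel's theorem due to Banwait and Derickx \cite{BD}.

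\medskip
We next find the best level in \eqref{CS}, where the Euler factors are required to be the generic ones. Let $E$ be without CM, and let $m$ be the product of
\begin{enumerate}
\item the primes $2$ and $3$;
\item the prime $5$, if $\Gal(K_5/K)\ne\GL_2(\F_5)$;
\item the primes $\ell\ge7$ for which $\Gal(K_\ell/K)$ does not contain $\SL_2(\F_\ell)$.
\end{enumerate}
This product is finite by \cite{Se72}. For $k\mid m$, let $X_k$ be the finite group of primitive Dirichlet characters $\chi$ whose conductor $f_\chi$ is squarefree and coprime to $m$, and whose associated cyclic field $\Q_\chi$ lies in $K_k$. Let $f$ be the least common multiple of the $f_\chi$ with $\chi\in X_m$.

\begin{thm}\label{sharp}
For an elliptic curve $E/K$ without CM, we have
\begin{equation}\label{closed}
\delta_{E/K}=\Biggl(\sum_{k\mid m}\frac{\mu(k)}{[K_k:K]}\sum_{\chi\in X_k}\ \prod_{\ell\mid f_\chi}\frac{-1}{g_\ell-1}\Biggr)\cdot\prod_{\ell\nmid m}\Bigl(1-\frac1{g_\ell}\Bigr).
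\end{equation}
The factorization \eqref{CS} holds for the divisor $n=mf$ of $N(E,K)$. A prime $\ell\ge5$ satisfies both $[K_\ell:K]=g_\ell$ and $L_\ell=K$ if and only if $\ell\nmid mf$.
\end{thm}

\noindent
So $mf$ is the least multiple of $6$ outside which the division fields are maximal and unentangled. Remark \ref{twothree} says when $2$ and $3$ can be left out as well. Formula \eqref{closed} is a character sum in the spirit of Lenstra, Moree and Stevenhagen \cite{LMS}. Brau \cite{Br} obtained such formulas for curves over $\Q$ with abelian entanglement; here the entanglement inside $K_m$ is arbitrary.

Over $\Q$, Serre observed that $\delta_{E/\Q}$ vanishes only if $K_2=\Q$. We give the best possible quantitative form of this, in terms of $A=\prod_\ell(1-1/g_\ell)\approx0.8137519$.

\begin{thm}\label{minimum}
Every elliptic curve $E/\Q$ with $K_2\ne\Q$ satisfies
\[
\delta_{E/\Q}\ge\frac{72}{235}\cdot\frac{2014}{2015}\cdot A\approx0.249196.
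\]
Equality holds if and only if $K_2=\Q(\sqrt{21})$ and $K_3=\Q(\sqrt{-3})$. This happens for infinitely many $j$-invariants.
\end{thm}

Following \cite{CS}, we say that $\delta_{E/K}$ vanishes \emph{non-trivially} if it is zero although $K_\ell\ne K$ for all $\ell$. The smallest example in \cite[Section 5]{CS} is a CM curve over a field of degree $48$. Two questions are left open there: whether a smaller degree is possible, and whether one can have $K=\Q(j(E))$.

\begin{thm}\label{vanish}
\leavevmode
\begin{enumerate}
\item The least degree of a number field $K$ over which $\delta_{E/K}$ vanishes non-trivially for some CM curve $E$ is $32$.
\item For infinitely many non-CM values of $j$, there is a curve $E$ with invariant $j$ over $K=\Q(j)$ for which $\delta_{E/K}$ vanishes non-trivially.
\item Only finitely many $j$-invariants give rise to non-trivial vanishing over number fields of degree at most $75$.
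\end{enumerate}
\end{thm}

\noindent
Three natural strengthenings are not proved here. We do not bound $m$ in terms of $K$, which is Serre's question. We cannot remove $h_K$ from Theorem \ref{entangle} in the one remaining case. And we do not exclude that one of finitely many non-CM $j$-invariants gives non-trivial vanishing in degree below $32$.

\section{The entanglement field of a prime}

\noindent
This section contains the group theory that we need. Let $G_K$ be the absolute Galois group of $K$, let $\rho_\ell$ be its representation on $E[\ell]$, and write $G_\ell\subset\GL_2(\F_\ell)$ for the image. The image $G$ of $G_K$ in $\prod_\ell G_\ell$ is a closed subgroup. For its normalized Haar measure, $\delta_{E/K}(n)$ is the measure of the set of elements with non-trivial component at every $\ell\mid n$.

The normal subgroup
\[
N_\ell=\Gal(K_\ell/L_\ell)\subset G_\ell
\]
can be identified with the group of elements of $G$ whose components outside $\ell$ are trivial. As $G$ is closed, it contains $\prod_\ell N_\ell$. The fixed field of $\prod_{q\mid a}N_q$ in $K_a$ is the compositum of the $L_q$ with $q\mid a$. This group acts trivially on $K_b$ for $b$ coprime to $a$, so
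\begin{equation}\label{intersect}
K_a\cap K_b\subset\prod_{q\mid a}L_q\qquad\text{if }\gcd(a,b)=1.
\end{equation}

We use Dickson's classification \cite[\S2]{Se72}. A subgroup of $\GL_2(\F_\ell)$ of order divisible by $\ell$ is reducible or contains $\SL_2(\F_\ell)$. A subgroup of order coprime to $\ell$ normalizes a Cartan subgroup or has projective image $A_4$, $S_4$ or $A_5$. In the normalizer of a Cartan subgroup $T$, the elements outside $T$ have trace $0$ and projective order $2$.

The next lemma refines the Jordan--H\"older argument of \cite[Chapter IV]{Se68} and \cite[Section 3]{CS} by keeping track of the conjugation action of $G_K$.

\begin{lem}\label{chief}
Let $\ell\ge5$.
\begin{enumerate}
\item Suppose that $G_\ell$ contains $\SL_2(\F_\ell)$, and that $G_5=\GL_2(\F_5)$ if $\ell=5$. Then $N_\ell$ contains $\SL_2(\F_\ell)$.
\item Suppose that $G_\ell$ has a normal subgroup $U$ of order $\ell$ on which $G_K$ acts by a character of order greater than $2$. Then $N_\ell$ contains $U$.
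\end{enumerate}
\end{lem}

\begin{proof}
The group $G_\ell/N_\ell$ is a quotient of $\Gal(K_r/K)$ for some $r$ coprime to $\ell$. Adjoining the fields $K_q$ with $q\mid r$ one at a time gives a normal series of $\Gal(K_r/K)$ whose steps are normal subgroups of the groups $G_q$. By the Jordan--H\"older theorem for groups with operators, each chief factor of $G_\ell/N_\ell$ is $G_K$-isomorphic to a chief factor of some $G_q$ with $q\ne\ell$.

If (1) fails, then $N_\ell\cap\SL_2(\F_\ell)\subset\{\pm1\}$, so $\PSL_2(\F_\ell)$ is a chief factor of $G_\ell/N_\ell$. A non-abelian chief factor of $G_q$ is either $\PSL_2(\F_q)$, which has the wrong order, or a projective image $A_5$ of $G_q$. In the second case $\ell=5$, and $G_K$ acts on the factor by inner automorphisms. But $G_K$ acts on $\PSL_2(\F_5)$ through all of $\PGL_2(\F_5)\cong S_5$, a contradiction.

If (2) fails, then $U$ is a chief factor of $G_\ell/N_\ell$, hence of some $G_q$ with $q\ne\ell$. If $q$ divides $\#G_q$, a chief factor of order $\ell$ occurs in the abelian quotient of $G_q$ by its subgroup generated by unipotent elements, and $G_K$ acts trivially on it. If $G_q$ has projective image $A_4$, $S_4$ or $A_5$, the factor occurs in the scalars, with the same conclusion. Otherwise it occurs in an abelian subgroup of index at most $2$, and the action has order at most $2$. Each case contradicts the hypothesis.
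\end{proof}

\section{Uniform factorization of the density}

\noindent
We now produce elements of $N_\ell$ from inertia at $\ell$. The complication is that at a place of multiplicative reduction over $\ell$, inertia also acts on the other division fields.

For a finite place $v$ of $K$, fix an inertia group $I_v\subset G_K$. Let $F_v$ be the least extension of $K_v^{\mathrm{unr}}$ over which $E$ is semistable, and $J_v\subset I_v$ the corresponding subgroup. We recall from \cite[\S5.6]{Se72} and the theory of the Tate curve that $J_v$ is normal in $I_v$ of index dividing $24$. For $v\nmid6$ the quotient is cyclic of order $1$, $2$, $3$, $4$ or $6$. For $v\nmid q$ the group $J_v$ acts unipotently on $E[q]$, and it acts trivially if the reduction is potentially good. If $q\ge3$, then $E$ is semistable over $K_q$ at all places not over $q$.

We write $\kappa=\det\rho_\ell$ for the cyclotomic character. The following lemma is essentially contained in \cite[\S1]{Se72}.

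\begin{lem}\label{local}
Let $v\mid\ell$, and suppose that the absolute ramification index $e$ of $F_v$ is less than $\ell$. Then $\#\kappa(J_v)\ge(\ell-1)/e$, and one of the following holds:
\begin{enumerate}
\item[(a)] the restriction of $\rho_\ell$ to $J_v$ has the form $\left(\begin{smallmatrix}\kappa&*\\0&1\end{smallmatrix}\right)$;
\item[(b)] $\rho_\ell(J_v)$ lies in $N_\ell$ and has an element whose order is coprime to $\ell$ and at least $(\ell^2-1)/e$;
\item[(c)] $\rho_\ell(J_v)$ lies in $N_\ell$ and has order divisible by $\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim holds because $\Q_\ell(\zeta_\ell)$ is totally ramified over $\Q_\ell$. If the reduction over $F_v$ is multiplicative or ordinary, we have (a) by \cite[\S\S1.11--1.12]{Se72}.

Suppose it is supersingular. Then $J_v$ acts trivially on $E[q]$ for all $q\ne\ell$, so $\rho_\ell(J_v)\subset N_\ell$. Let $w$ be the normalized valuation of $F_v$, and let $[\ell](t)=\sum c_it^i$ be multiplication by $\ell$ in the formal group. The valuations of the parameters of the points of order $\ell$ are read off from its Newton polygon, which descends from $(1,e)$ to $(\ell^2,0)$.

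If the polygon is a single segment, these valuations equal $e/(\ell^2-1)$. The cyclic tame quotient of $\rho_\ell(J_v)$ then has order divisible by $(\ell^2-1)/\gcd(e,\ell^2-1)$, which gives (b). Otherwise the last segment starts at a vertex $(i,a)$ with $0<a<e$. Since $w(c_i)\ge e$ for $\ell\nmid i$ by \cite[IV.4.4]{Si}, we have $\ell\mid i$. The valuation $a/(\ell^2-i)$ then has denominator divisible by $\ell$, which gives (c).
\end{proof}

Let $d=[K:\Q]$, and put
\[
B=30d+1,\qquad M=\prod_{q\le B}q,\qquad b=6dM.
\]
For $\ell>B$ and $v\mid\ell$ we have $e\le6d$, so Lemma \ref{local} applies and $\#\kappa(J_v)>5$. The element in (b) has order greater than $\ell-1$, so (b) cannot occur if $G_\ell$ is reducible.

\begin{lem}\label{inertia}
Let $\ell>B$. Then $N_\ell$ contains every unipotent element of $G_\ell$. It also contains $\rho_\ell(\tau)^M$ for every finite place $v$ and every $\tau\in J_v$.
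\end{lem}

\begin{proof}
For the first claim, Lemma \ref{chief}(1) allows us to assume that $G_\ell$ is triangular, with diagonal characters $\chi_1,\chi_2$ and unipotent subgroup $U$ of order $\ell$. Pick $v\mid\ell$. In case (c) we have $U\subset\rho_\ell(J_v)\subset N_\ell$. In case (a), the character $\chi_1/\chi_2$ by which $G_K$ acts on $U$ restricts to $\kappa^{\pm1}$ on $J_v$. It has order greater than $5$, so Lemma \ref{chief}(2) applies.

For $v\nmid\ell$ the second claim follows from the first. Let $v\mid\ell$ and $q\ne\ell$. Then $\rho_q(\tau)$ is unipotent. So $\rho_q(\tau)^M$ is trivial if $q\le B$, and it lies in $N_q$ if $q>B$. Multiplying the image of $\tau^M$ in $G$ by an element of $\prod_{q\ne\ell}N_q\subset G$, we can make all its components outside $\ell$ trivial.
\end{proof}

In particular, for $\ell>B$ and $v\mid\ell$ the cyclic group $Z_v=\kappa(J_v)^M$ satisfies
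\begin{equation}\label{Zv}
Z_v\subset\det N_\ell,\qquad\#Z_v\ge(\ell-1)/b.
\end{equation}
Our only Diophantine input in this section is the following result.

\begin{thm}[Banwait--Derickx {\cite[Corollary 1.5]{BD}}]\label{BDthm}
Let $E$ be an elliptic curve over a number field $k$ of degree $d$. If $E$ has a point of prime order $\ell$ over an extension of $k$ that is unramified at all primes over $\ell$, then $\ell\le P(d)=(3^{12d}+1)^{2^d}$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{entangle}]
We have to bound $[G_\ell:N_\ell]$ from above and $\#N_\ell$ from below. Both bounds are trivial if $\ell$ is bounded in terms of $d$, so let $\ell>B$.

\smallskip
\textbf{Case 1:} $G_\ell$ contains $\SL_2(\F_\ell)$. Then so does $N_\ell$. Hence $\#N_\ell\ge\ell^2$, and \eqref{Zv} gives $[G_\ell:N_\ell]\le b$.

\smallskip
\textbf{Case 2:} $G_\ell$ is irreducible of order coprime to $\ell$. As $\ell>31$, we have
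\[
\#G_\ell\le\max\{2(\ell^2-1),\,60(\ell-1)\}<2\ell^2.
\]
Both bounds will therefore follow from
\begin{equation}\label{square}
\#N_\ell\ge(\ell-1)^2/b^2.
\end{equation}
Pick $v\mid\ell$. Case (c) of Lemma \ref{local} does not occur, and (b) gives \eqref{square} at once. In case (a) there is a basis in which $\rho_\ell(J_v)$ is generated by $\diag(z,1)$, with $z$ of order greater than $5$. This excludes the projective images $A_4$, $S_4$ and $A_5$. So $G_\ell$ normalizes a Cartan subgroup, which contains $\diag(z,1)$ and is therefore the diagonal group. Being irreducible, $G_\ell$ contains an antidiagonal matrix. The normal subgroup $N_\ell$ contains $\diag(Z_v,1)$ by Lemma \ref{inertia}, hence also $\diag(1,Z_v)$. This proves \eqref{square}.

\smallskip
\textbf{Case 3:} $G_\ell$ is reducible, with diagonal characters $\chi_1,\chi_2$. By Lemma \ref{inertia}, the group $\Gal(L_\ell/K)$ is a subquotient of $\F_\ell^*\times\F_\ell^*$, and all its inertia subgroups at finite places are killed by $24M$. Together they generate a subgroup of order at most $(24M)^2$. The fixed field of that subgroup lies in the narrow Hilbert class field of $K$, so
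\[
[L_\ell:K]\le(24M)^2\cdot2^dh_K.
\]

If $\ell$ divides $\#G_\ell$, then Lemma \ref{inertia} and \eqref{Zv} give $\#N_\ell\ge\ell(\ell-1)/b$. If not, then $\rho_\ell=\chi_1\oplus\chi_2$ and we are in case (a) at every $v\mid\ell$. On each such $J_v$, one of $\chi_1,\chi_2$ is trivial and the other equals $\kappa$. Suppose that $\chi_2$ is trivial on $J_v$ and $\chi_1$ on $J_{v'}$, for two places $v,v'$ over $\ell$. Then $N_\ell$ contains $\diag(Z_v,Z_{v'})$, and \eqref{square} holds.

In the remaining situation one character $\chi_i$ is trivial on $J_v$ for all $v\mid\ell$. Since $E$ is semistable over $K_3$ at the places over $\ell$, the extension of $K_3$ cut out by $\chi_i$ is unramified at these places. Over this extension $E$ has a point of order $\ell$. Theorem \ref{BDthm} yields $\ell\le P(48d)$, so the lower bound is trivial.

\smallskip
The class number entered only in Case 3. Suppose that $\ell$ is the only prime greater than $B$ for which $G_\ell$ is reducible. Then all degrees $[L_q:K]$ with $q\ne\ell$ are bounded in terms of $d$. By \eqref{intersect}, so is the exponent of $\Gal(L_\ell/K)$. This group is abelian on two generators, so its order is bounded in terms of $d$.
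\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Take $C$ as in Theorem \ref{entangle}. If $\delta_{E/K}(n)=0$, then $\delta_{E/K}=0$, and we may put $\theta_\ell=1/[K_\ell:K]$.

Suppose that $\delta_{E/K}(n)>0$. For $\ell\nmid n$, let $\Omega_\ell\subset G$ be the set of elements with non-trivial component at all primes that divide $n$ or are less than $\ell$. Assume inductively that it has positive measure, and let $w_\ell\in[0,1]$ be the proportion of $\Omega_\ell$ that acts trivially on $L_\ell$. This is a rational number.

The set $\Omega_\ell$ is a union of cosets of $N_\ell$. A coset has exactly one element with trivial $\ell$-component if it acts trivially on $L_\ell$, and none otherwise. Imposing the condition at $\ell$ therefore multiplies the measure by $1-\theta_\ell$, where
\begin{equation}\label{theta}
\theta_\ell=\frac{w_\ell}{[K_\ell:L_\ell]}\le\frac C{\ell^2}<1.
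\end{equation}
This continues the induction, and the factorization follows in the limit. If $L_\ell=K$, then $w_\ell=1$.
\end{proof}

\section{The critical primes in the non-CM case}

\noindent
In this section $E$ has no CM. We extend the notation $g_\ell$ by $g_r=\#\GL_2(\Z/r\Z)$.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $k\mid m$, and let $r$ be coprime to $m$. By Lemma \ref{chief}(1), the subgroup $\Gal(K_{kr}/K_k)$ of $\GL_2(\Z/r\Z)$ contains $\SL_2(\Z/r\Z)$. Its image under the determinant is $\Gal(K_k(\zeta_r)/K_k)$, which has index $[K_k\cap\Q(\zeta_r):\Q]$ in $(\Z/r\Z)^*$. Counting the characters of the abelian field $K_k\cap\Q(\zeta_r)$, we obtain
\begin{equation}\label{degree}
[K_{kr}:K]=\frac{[K_k:K]\cdot g_r}{\#\{\chi\in X_k:f_\chi\mid r\}}.
\end{equation}
For a multiple $R$ of $f$ that is coprime to $m$, this gives
\[
\delta_{E/K}(mR)=\sum_{k\mid m}\frac{\mu(k)}{[K_k:K]}\sum_{\chi\in X_k}\ \sum_{f_\chi\mid r\mid R}\frac{\mu(r)}{g_r}.
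\]
The innermost sum equals
\[
\prod_{\ell\mid f_\chi}\frac{-1}{g_\ell-1}\cdot\prod_{\ell\mid R}\Bigl(1-\frac1{g_\ell}\Bigr),
\]
and \eqref{closed} follows by letting $R$ grow.

The conditions $[K_\ell:K]=g_\ell$ and $L_\ell=K$ together say that $N_\ell=\GL_2(\F_\ell)$. For primes $\ell\ge5$ dividing $m$ this fails by the definition of $m$. For $\ell\nmid m$, the order of $N_\ell$ equals $[K_{mr\ell}:K_{mr}]$ for all sufficiently divisible $r$ coprime to $m\ell$. By \eqref{degree} we find
\[
\#N_\ell=g_\ell\cdot\frac{\#\{\chi\in X_m:\ell\nmid f_\chi\}}{\#X_m},
\]
and this equals $g_\ell$ exactly when $\ell\nmid f$. Hence
\[
G=\Gal(K_{mf}/K)\times\prod_{\ell\nmid mf}\GL_2(\F_\ell),
\]
which proves \eqref{CS} for $n=mf$.

Clearly $m$ divides $N(E,K)$. If $\ell\mid f$, then $K_m$ contains an abelian number field in which $\ell$ ramifies, so all primes of $K_m$ over $\ell$ are ramified over $\Q$. As $\ell\nmid m$, \emph{every} prime of $K$ over $\ell$ is then ramified over $\Q$ or of bad reduction. In particular, $\ell$ divides $N(E,K)$.
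\end{proof}

\begin{remark}\label{twothree}
For $\ell\mid m$, the field $L_\ell$ is fixed by $\SL_2(\F_q)\subset N_q$ for $q\mid f$, and by $\GL_2(\F_q)=N_q$ for $q\nmid mf$. Therefore
\[
L_\ell=K_\ell\cap K_{m/\ell}(\zeta_f).
\]
So $\ell\in\{2,3\}$ has a maximal and unentangled division field precisely when $G_\ell=\GL_2(\F_\ell)$ and this intersection is $K$. This determines the least set of critical primes completely.
\end{remark}

Together with Theorem \ref{entangle}, the proof bounds the total entanglement in terms of the number of exceptional primes, whatever their size.

\begin{cor}
If $m$ has $s$ prime factors, then $G$ has index at most $d(Ch_K)^{2s}$ in $\prod_\ell G_\ell$.
\end{cor}

\begin{proof}
The group $\Gal(K_m/K)$ contains $\prod_{\ell\mid m}N_\ell$, so its index in $\prod_{\ell\mid m}G_\ell$ is at most $(Ch_K)^s$. By \eqref{degree}, the index of $G$ in $\Gal(K_m/K)\times\prod_{\ell\nmid m}\GL_2(\F_\ell)$ is $\#X_m$. This is the degree over $\Q$ of a subfield of $K_m\cap K_f$, so it is at most $d(Ch_K)^s$ by \eqref{intersect}.
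\end{proof}

\section{Cyclic reduction densities over the rationals}

\noindent
We now take $K=\Q$ and write $d_\ell=[K_\ell:\Q]$. Given two Galois extensions of degrees $a$ and $a'$, the proportion of automorphisms that are non-trivial on both is at least $(1-1/a)(1-1/a')$, by inclusion-exclusion. Hence
\begin{equation}\label{union}
\delta_{E/\Q}\ge\Bigl(1-\frac1{d_2}\Bigr)\Bigl(1-\frac1{d_3}\Bigr)-\sum_{\ell\ge5}\frac1{d_\ell}.
\end{equation}
We use two known classifications.
\begin{enumerate}
\item[(I)] A cyclic isogeny over $\Q$ has degree at most $19$ or in $\{21,25,27,37,43,67,163\}$, by Mazur and Kenku \cite{Ma,Ke}. Note that if $G_\ell$ is diagonal, then a curve $\ell$-isogenous to $E$ has a cyclic isogeny of degree $\ell^2$.
\item[(II)] For $E$ without CM we have $d_7\ge18$ and $d_{11}\ge110$. Moreover $d_5\ge16$, unless $G_5$ is diagonal of order $4$ or $8$. See \cite[Theorems 1.4--1.6]{Zy}.
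\end{enumerate}

For $\ell\ge5$, let $e_\ell$ be the least value of $[I_\ell:J_\ell]$ among the quadratic twists of $E$. It is $1$ if the reduction is potentially multiplicative. Otherwise $I_\ell/J_\ell$ acts faithfully and with determinant $1$ on the Tate modules at $q\ne\ell$, and a ramified twist multiplies a generator by $-1$. Thus $e_\ell\in\{1,3,4\}$. If $e_\ell=3$, then both $G_2$ and $G_3$ contain an element of order $3$. If $e_\ell=4$, then $G_3$ contains an element of order $4$.

\begin{lem}\label{degQ}
If $\ell\ge5$ satisfies $\ell-1>2e_\ell$ and $G_\ell$ is irreducible, then $d_\ell\ge2(\ell-1)^2/e_\ell$.
\end{lem}

\begin{proof}
We may assume $\ell\nmid d_\ell$, so that $\rho_\ell(I_\ell)$ is cyclic. Its projective image does not change under twisting, and by Lemma \ref{local} it has order $r\ge(\ell-1)/e_\ell>2$. It suffices to show $d_\ell\ge2r(\ell-1)$. Let $Z$ be the group of scalars in $G_\ell$.

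Suppose $G_\ell$ normalizes a Cartan subgroup $T$. It is not contained in $T$, since it is irreducible and complex conjugation has eigenvalues $1$ and $-1$. As $r>2$, the group $H=G_\ell\cap T$ contains $\rho_\ell(I_\ell)$, so $\det H=\F_\ell^*$. For $x\in H$ and $g\in G_\ell\setminus H$, the element $xgxg^{-1}$ is the scalar $\det x$. So $\#Z=\ell-1$, while the projective image of $G_\ell$ has order at least $2r$.

Otherwise the projective image is $A_4$, $S_4$ or $A_5$. The determinant maps it onto $\F_\ell^*/Z^2$, which is cyclic of even order. So the image is $S_4$, we have $r\le4$, and $\#Z\ge(\ell-1)/2$. This gives $d_\ell\ge12(\ell-1)\ge2r(\ell-1)$.
\end{proof}

\begin{prop}\label{quarter}
If $E$ has no CM, $d_2>1$ and $(d_2,d_3)\ne(2,2)$, then $\delta_{E/\Q}>1/4$.
\end{prop}

\begin{proof}
Adding the terms with $\ell\le47$, and bounding the others by a sum over the integers coprime to $6$, one finds $\sum_{\ell\ge13}(\ell-1)^{-2}<0.028$. The same sums over $\ell\ge7$ and $\ell\ge5$ are therefore less than $0.066$ and $0.129$. For $\ell\ge13$ the group $G_\ell$ is not diagonal, by (I). Either it is reducible and $d_\ell\ge\ell(\ell-1)$, or Lemma \ref{degQ} applies. In both cases $d_\ell\ge(\ell-1)^2/2$, and (II) gives
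\begin{equation}\label{tail}
\sum_{\ell\ge7}\frac1{d_\ell}<\frac1{18}+\frac1{110}+0.056<0.121.
\end{equation}

The degree $d_3$ is even. If $d_3\le4$, then $G_3$ is abelian and contains complex conjugation, so it is diagonal. If $d_3=6$, then $G_3$ is reducible.

Suppose first that $d_3\le4$ or $(d_2,d_3)=(2,6)$. Then the isogeny class of $E$ contains a cyclic isogeny of degree $9$ or $6$, and by (I) all $G_\ell$ with $\ell\ge5$ are irreducible. Moreover $e_\ell=1$, since $G_3$ has no element of order $4$ and one of $d_2,d_3$ is coprime to $3$. Lemma \ref{degQ} and \eqref{union} give $\delta_{E/\Q}>1/3-0.065>1/4$.

In all other cases the first term in \eqref{union} is at least $7/16$. If $d_5\ge16$, then \eqref{tail} gives $\delta_{E/\Q}>7/16-1/16-0.121>1/4$. If not, $G_5$ is diagonal. By (I) the groups $G_2$ and $G_3$ are then irreducible, so the first term is at least $\frac23\cdot\frac78=\frac7{12}$. For $d_5=8$ we conclude by \eqref{tail}. For $d_5=4$ we have $K_5=\Q(\zeta_5)$, so $e_\ell=1$ for $\ell\ge7$, and these $G_\ell$ are irreducible by (I). Now Lemma \ref{degQ} gives $\delta_{E/\Q}>7/12-1/4-0.033>1/4$.
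\end{proof}

For the remaining curves we adapt Serre's treatment of semistable curves in \cite[\S5.4]{Se72}.

\begin{lem}\label{surj}
If $d_2=d_3=2$, then $G_\ell=\GL_2(\F_\ell)$ for all $\ell\ge5$.
\end{lem}

\begin{proof}
We have $K_3=\Q(\sqrt{-3})$, so $E$ is semistable outside $3$. Suppose the reduction at $2$ is good. Then it has $9$ points over $\F_4$ and is supersingular. The points of order $2$ then have parameters of valuation $1/3$ in the formal group, which contradicts $d_2=2$. So the reduction at $2$ is multiplicative.

By (I), the group $G_\ell$ is irreducible. If it is not $\GL_2(\F_\ell)$, its order is coprime to $\ell$. Then $K_\ell$ is unramified outside $3\ell$, and $\rho_\ell(I_\ell)$ is cyclic of projective order at least $\ell-1\ge4$.

Suppose $G_\ell$ normalizes a Cartan subgroup $T$. As in Lemma \ref{degQ}, the subgroup $G_\ell\cap T$ has index $2$ and contains $\rho_\ell(I_\ell)$. Its fixed field is unramified outside $3$, so it is $\Q(\sqrt{-3})$. Frobenius at $2$ therefore lies outside $T$ and has trace $0$. But by multiplicative reduction its trace is $\pm3$, a contradiction.

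The only other possibility is that $\ell=5$ and the projective image is $S_4$. Its quotient $S_3$ gives a cyclic cubic extension of $\Q(\sqrt5)$. This is unramified over $5$, where projective inertia has order $4$. It is also unramified over $3$, since an element of order $3$ in $\rho_5(I_3)$ would force potentially good reduction and an element of order $3$ in $G_2$. This is impossible, as $\Q(\sqrt5)$ has class number $1$.
\end{proof}

\begin{lem}\label{hesse}
Among the curves $E/\Q$ with $K_3=\Q(\sqrt{-3})$, none has $K_2=\Q(\sqrt{-15})$, and those with $K_2=\Q(\sqrt{21})$ have infinitely many $j$-invariants.
\end{lem}

\begin{proof}
The condition on $K_3$ means that $E[3]\cong\Z/3\Z\times\mu_3$. Equivalently, $E$ is a Hesse cubic $x^3+y^3+z^3=3txyz$ with $t\in\Q\setminus\{1\}$ and origin $(1:-1:0)$. From
\[
j=\frac{27t^3(t^3+8)^3}{(t^3-1)^3}=1728+\frac{27(t^6-20t^3-8)^2}{(t^3-1)^3}
\]
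we see that its discriminant is $3(t^3-1)$ up to squares. The points of order $2$ are the $(1:1:s)$ with $3ts=s^3+2$, and this relation implies
\[
3(t^3-1)=\frac{(s^3-1)^2}{9}\,(w^3+1),\qquad w=2/s.
\]
For squarefree $D\ne1$, the curves with $K_2=\Q(\sqrt D)$ thus come from the rational points with $y\ne0$ on $Dy^2=w^3+1$. This curve is isomorphic to $Y^2=X^3+D^3$, whose torsion group has order $2$. For $D=21$ the point $(w,y)=(5/4,3/8)$ has infinite order, which proves the second claim.

For $D=-15$ we need to show that the rank is $0$. The curve is $3$-isogenous to $Y^2=X^3+125$, or $Y^2=X(X^2-15X+75)$, which is $2$-isogenous to $Y^2=X(X^2+30X-75)$. We apply descent by $2$-isogeny \cite[X.4.9]{Si}. The images of the two descent maps lie in the subgroups $\langle3,5\rangle$ and $\langle-1,3,5\rangle$ of $\Q^*/\Q^{*2}$, and they contain $3$ and $-3$ respectively. The remaining cosets correspond to the equations
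\begin{align*}
W^2&=5U^4-15U^2V^2+15V^4,&W^2&=-U^4+30U^2V^2+75V^4,\\
W^2&=5U^4+30U^2V^2-15V^4,&W^2&=-5U^4+30U^2V^2+15V^4
\end{align*}
in integers with $\gcd(U,V)=1$. In the first three, reduction modulo $3$ gives $3\mid U$ and $3\mid W$, and then $3\mid V$. The last one gives $U^4-U^2V^2+2V^4\equiv0\bmod5$, which forces $5\mid U$ and $5\mid V$. So both images have order $2$, and the rank is $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimum}]
The stated bound is less than $1/4$. If $E$ has CM, its CM field $F$ lies in $K_\ell$ for all odd $\ell$ by \cite[Proposition 4.2(1)]{CS}. The automorphisms that are non-trivial on both $F$ and $K_2$ then show that $\delta_{E/\Q}\ge1/4$. By Proposition \ref{quarter} we are left with the case $d_2=d_3=2$.

In this case Lemma \ref{surj} shows that $E$ has no CM and that $m=6$. The infinite product in \eqref{closed} is $\frac{288}{235}A$. If $K_2=K_3$, the finite sum is $1/2$. Otherwise $K_6$ is biquadratic and contains $\sqrt{-3}$, so $X_6$ has order at most $2$. If $X_6$ is trivial, the finite sum is $1/4$. If $X_6=\{1,\chi\}$, we get
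\[
\delta_{E/\Q}=\frac{72}{235}A\cdot\Bigl(1+\varepsilon\prod_{\ell\mid f}\frac{-1}{g_\ell-1}\Bigr),
\]
where $\varepsilon=-1$ if $K_2=\Q_\chi$ and $\varepsilon=1$ otherwise.

As $g_5=480$ and $g_7=2016$, the last factor exceeds $2014/2015$ except when $\varepsilon=1$ and $f\in\{5,7\}$. For $f=5$ this means $K_2=\Q(\sqrt{-15})$. For $f=7$ it means $K_2=\Q(\sqrt{21})$, and the factor equals $2014/2015$. Lemma \ref{hesse} finishes the proof.
\end{proof}

\section{Non-trivial vanishing}

\noindent
We return to an arbitrary number field $K$ of degree $d$. Suppose that $\delta_{E/K}$ vanishes non-trivially. By Theorem \ref{uniform}, we have $\delta_{E/K}(N)=0$ for some $N$ bounded in terms of $d$. We take $N$ minimal under divisibility, and let $r$ be its number of prime factors. The following covering argument goes back to B.~H.~Neumann \cite{Ne}.

\begin{lem}\label{cover}
We have $r\ge3$ and $[K_N:K]\le u_r=(r-1)\cdot(r-1)!$.
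\end{lem}

\begin{proof}
The group $\Gamma=\Gal(K_N/K)$ is the union of the $r$ proper subgroups $\Gal(K_N/K_\ell)$. These have trivial intersection, and none of them can be omitted. No group is the union of two proper subgroups, so $r\ge3$. As they all contain $1$, one of them, say $H_1$, has index at most $r-1$.

Suppose $H_1,\dots,H_k$ have been chosen, with $k<r$ and intersection $D$. Take $g\in\Gamma$ outside their union. The coset $gD$ meets none of them, so it is covered by the other $r-k$ subgroups. One of those, $H_{k+1}$, therefore satisfies $[D:D\cap H_{k+1}]\le r-k$. Multiplying these bounds gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanish}]
(1) Let $E$ have CM by an order $\OO$ in the field $F$. If $F\not\subset K$ and $K_2\ne K$, then $\delta_{E/K}\ge1/4$ as in the proof of Theorem \ref{minimum}. So non-trivial vanishing requires $F\subset K$, and then $G_\ell\subset(\OO/\ell\OO)^*$.

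Put $\phi(N)=\#(\OO/N\OO)^*$ and $w=\#\OO^*$. By the theory of complex multiplication \cite[Theorem 1.4]{BC}, the absolute Galois group of $F(j(E))$ acts on $E[N]/\OO^*$ through the full group $(\OO/N\OO)^*/\OO^*$. Hence $[K_N:\Q]\ge2\phi(N)/w$, and Lemma \ref{cover} gives
\[
d\ge\frac{2\phi(N)}{w\,u_r}.
\]
We have $\phi(\ell)\ge(\ell-1)^2$, and $\phi(2)\ge2$ because $K_2\ne K$. For $r=4$ this gives $d\ge2\cdot(2\cdot4\cdot16\cdot36)/(6\cdot18)>85$. This bound increases with $r$, since $u_{r+1}/u_r=r^2/(r-1)$. For $r=3$ we have $u_3=4$. According as $w=2$, $4$ or $6$, the number $\phi(N)$ is at least $2\cdot4\cdot16$, $2\cdot8\cdot16$ or $3\cdot6\cdot24$. So $d$ is at least $32$, $32$ or $36$.

To attain $32$, we use a Klein four-group as in \cite[Section 5]{CS}, combined with a quartic twist. Let $E_0$ be the curve $y^2=x^3-x$ over $F=\Q(i)$, with $\OO=\Z[i]$. Its representation $\rho$ on the $30$-torsion takes values in the group
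\[
R=(\OO/2\OO)^*\times(\OO/3\OO)^*\times(\OO/5\OO)^*
\]
of order $256$, and maps onto $R/\OO^*$. In the three factors take the involutions $\alpha=i$, $\beta=-1$ and $\gamma=(1,-1)\in\F_5^*\times\F_5^*$, and put
\begin{equation}\label{klein}
V=\{1,\ (\alpha,\beta,1),\ (\alpha,1,\gamma),\ (1,\beta,\gamma)\}.
\end{equation}
Since $\gamma\ne-1$, we have $-1\notin V$, and so $V\cap\OO^*=1$. The fixed field $K$ of $\rho^{-1}(V\times\OO^*)$ has degree $16$ over $F$, hence $32$ over $\Q$.

On $G_K$ we can write $\rho=\rho_V\psi$, with $\rho_V$ mapping onto $V$ and $\psi$ taking values in $\OO^*=\Aut(E_0)$. The twist $E$ of $E_0/K$ by $\psi^{-1}$ has $\Gal(K_{30}/K)=V$. Every element of $V$ has a trivial component, so $\delta_{E/K}=0$. The fields $K_2$, $K_3$ and $K_5$ are quadratic over $K$. For $\ell\ge7$ we have $\zeta_\ell\notin K$, as $\ell$ is unramified in $K\subset F(E_0[30])$. So the vanishing is non-trivial.

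\smallskip
(2) Let $\mathcal E$ be an elliptic curve over $\Q(t)$ with $j$-invariant $t$. Its $n$-division field $\mathcal F_n$ has group $\GL_2(\Z/n\Z)$ over $\Q(t)$ for every $n$; see \cite[\S1]{Ro}. Define $V\subset\GL_2(\Z/30\Z)$ by \eqref{klein}, using any involutions $\alpha,\beta,\gamma$ in the three factors, and let $\mathcal F$ be its fixed field in $\mathcal F_{30}$.

Write $\mathcal F=\Q(t,u)$. Replacing $u$ by $u+t$ if necessary, we may assume that $u$ is transcendental over $\Q$. We now specialize $u$ instead of $t$. Let $d=[\mathcal F:\Q(u)]$, and let $n$ be the product of the primes up to $\max\{5,d+1\}$. By Hilbert's irreducibility theorem, there are infinitely many $u_0\in\Q$ for which the place $u=u_0$ is inert in the Galois closure of $\mathcal F_n$ over $\Q(u)$.

Let $K$ be the residue field of $\mathcal F$ at such a place. It has degree $d$. After discarding finitely many $u_0$, the curve $\mathcal E$ specializes to an elliptic curve $E/K$ with
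\[
\Gal(K_n/K)=\Gal(\mathcal F_n/\mathcal F)=V\times\prod_{\ell\mid n,\ \ell\ge7}\GL_2(\F_\ell).
\]
Since $t$ generates $\mathcal F$ over $\Q(u)$, we also have $K=\Q(j(E))$ for all but finitely many $u_0$. Now $\delta_{E/K}=0$, and $K_\ell\ne K$ for $\ell\mid n$. For $\ell\nmid n$ we have $\ell-1>d$, so $\zeta_\ell\notin K$. We obtain infinitely many $j$-invariants of degree $d$, and only finitely many of those can be CM.

\smallskip
(3) For $d\le75$ there are finitely many possibilities for $N$, and hence for the group $H=\Gal(K_N/K)\subset\GL_2(\Z/N\Z)$. The modular curve $X_H$ is geometrically irreducible over $k=\Q(\zeta_N)^{\det H}$. It belongs to a congruence subgroup of some index $\iota$ in $\PSL_2(\Z)$, and by Lemma \ref{cover} we have
\[
[k:\Q]\cdot\iota=[\GL_2(\Z/N\Z):\pm H]\ge\frac{g_N}{2u_r}\ge\frac{g_{30}}8=17280.
\]
The curve $E$ gives a point of $X_H$ of degree at most $75/[k:\Q]$ over $k$. If there are infinitely many such points, then by Frey's theorem \cite{Fr} the gonality of $X_H$ over $\mathbf C$ is at most $150/[k:\Q]$. By Abramovich's theorem \cite{Ab} it is at least $7\iota/800$. As $7\cdot17280/800=151.2$, this is a contradiction.
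\end{proof}

\section{Examples}

\noindent
We end by comparing the level $mf$ with $N(E,\Q)$ in the generic case and in the extremal case.

\begin{example}
Let $E/\Q$ be a Serre curve, so that its adelic image has index $2$, and let $D$ be the discriminant of $\Q(\sqrt{\Delta_E})$. Here $m=6$, and the maximal abelian subfield of $K_6$ is $\Q(\sqrt D,\sqrt{-3})$. If $D$ is even, then $f=1$ and $\delta_{E/\Q}=A$, however many bad primes $E$ has. If $D$ is coprime to $6$, then $f=|D|$. In that case $X_2=X_6$ has order $2$ and $X_3$ is trivial, so \eqref{closed} returns Serre's value
\[
\delta_{E/\Q}=A\cdot\Bigl(1+\prod_{\ell\mid2D}\frac{-1}{g_\ell-1}\Bigr).
\]
\end{example}

\begin{example}
The point $(5/4,3/8)$ in the proof of Lemma \ref{hesse} gives $s=8/5$ and $t=127/100$, that is, the curve
\[
E:\ 100(x^3+y^3+z^3)=381xyz
\]
with the point $(5:5:8)$ of order $2$. We have $t^3-1=3^4\cdot7\cdot43^2/10^6$, so $K_2=\Q(\sqrt{21})$. The bad primes are $2$, $3$, $5$, $7$ and $43$, and $N(E,\Q)=9030$. On the other hand $mf=42$, since $X_6$ is generated by the character of $\Q(\sqrt{-7})$. Formula \eqref{closed} reads
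\[
\delta_{E/\Q}=\Bigl(1-\frac12-\frac12+\frac14\Bigl(1-\frac1{2015}\Bigr)\Bigr)\cdot\frac{288}{235}A\approx0.249196,
\]
the least non-zero cyclic reduction density over $\Q$.
\end{example}

\end{document}
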